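\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}

\begin{document}

\begin{abstract}
A symmetric tensor of order $d$ is frame decomposable if it is a linear combination of the $d$th powers of the $r$ vectors of a unit norm tight frame in $\RR^n$. Oeding, Robeva and Sturmfels conjectured that the variety of such tensors has the dimension predicted by a parameter count whenever $r>n$ and $d\ge 3$. We prove this conjecture in all cases. The proof lets all but $n$ of the frame vectors collide, which turns the Jacobian into an interpolation problem for pairs of polynomials. As consequences, we find the frame decomposition rank of a generic symmetric tensor, and we determine when a generic frame decomposable tensor has only finitely many frame decompositions.
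\end{abstract}

\title{The dimension of the frame decomposable (fradeco) variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $r\ge n\ge 2$. Vectors $v_1,\dots,v_r\in\RR^n$ form a \emph{finite unit norm tight frame}, or \emph{funtf}, when
\begin{equation}\label{eq:funtf}
 \sum_{j=1}^r v_jv_j^T=\frac rn\Id_n
 \qquad\text{and}\qquad v_j^Tv_j=1\quad\text{for all }j.
\end{equation}
A symmetric tensor is \emph{frame decomposable}, or \emph{fradeco}, if it has the form
\begin{equation}\label{eq:decomp}
 \lambda_1v_1^{d}+\dots+\lambda_rv_r^{d}\in\Sym^d(\RR^n)
\end{equation}
for a funtf $v_1,\dots,v_r$ and real numbers $\lambda_j$. We write $T_{r,n,d}\subseteq\Sym^d(\CC^n)$ for the Zariski closure of the set of these tensors. It is the affine cone over the \emph{fradeco variety} of Oeding, Robeva and Sturmfels \cite{ORS}. We prove their conjecture that
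\begin{equation}\label{eq:main}
 \dim T_{r,n,d}=\min\left\{nr-\binom{n+1}{2}+1,\ \binom{n+d-1}{d}\right\}
 \qquad\text{for all } r>n,\ d\ge3 .
\end{equation}

After a review of earlier work below, Section~\ref{sec:basics} recalls what we need about double points. Section~\ref{sec:reformulate} bounds $\dim T_{r,n,d}$ from below in terms of the rank of an interpolation problem that no longer involves frames. Section~\ref{sec:rank} computes that rank (Theorem~\ref{thm:interp}). Section~\ref{sec:dimension} deduces \eqref{eq:main} (Theorem~\ref{thm:main}) and its consequences for rank and identifiability.

\subsection{Tensors and frames}
When the $v_j$ are unconstrained, \eqref{eq:decomp} is a Waring decomposition, and such sums fill out a secant variety of the Veronese variety. Alexander and Hirschowitz \cite{AH} showed that for $d\ge 3$ these secant varieties have the expected dimension, with four exceptions. See \cite{BO} for a proof and the history, and \cite{BOpartial} for an extension to partial first order conditions.

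At the other extreme, when $r=n$ the vectors form an orthonormal basis. These orthogonally decomposable tensors are used to learn latent variable models \cite{AGHKT}, and their algebraic geometry is developed in \cite{Robeva,BDHR}. In particular, $\dim T_{n,n,d}=\binom{n+1}{2}$ \cite[Lemma 3.1]{Robeva}. Fradeco tensors were introduced in \cite{ORS} to extend this theory to decompositions with more than $n$ terms. As observed in \cite[Remark 3.8]{AGMO}, a frame decomposition is a simultaneous Waring decomposition of a tensor and a quadric. The unit norm constraint separates it from the problems solved there.

The frames themselves are well studied. The dimension and the smooth points of the set of funtfs were found in \cite{DS,Strawn}, and its connectivity and irreducibility are the subject of \cite{CMS}. Coordinate projections of this set are studied in \cite{BFR,Li}.

\subsection{The dimension problem for frame decompositions}
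Counting the parameters in \eqref{eq:decomp} bounds the dimension of the projective fradeco variety by
\begin{equation}\label{eq:ORS}
 \min\left\{(n-1)(r-n)+\frac{(n-1)(n-2)}{2}+r-1,\ \binom{n+d-1}{d}-1\right\},
\end{equation}
which is one less than the right side of \eqref{eq:main}.

\begin{problem}[{conjectured in \cite[Section 4]{ORS}}]\label{pr:dim}
Show that the fradeco variety has dimension \eqref{eq:ORS} for all $r>n$ and $d\ge3$.
\end{problem}

The \emph{fradeco rank} of a tensor is the least $r\ge n$ for which it lies in $T_{r,n,d}$ \cite{ORS}. The analogue of the Waring problem for generic forms is the following.

\begin{problem}\label{pr:rank}
Find the fradeco rank of a generic tensor in $\Sym^d(\CC^n)$.
\end{problem}

The case $n=2$ of Problem~\ref{pr:dim} is \cite[Lemma 3.2]{ORS}. For $n\ge3$, the only earlier evidence we know of consists of the computations in \cite{ORS}. When $r$ is small enough or large enough, one can combine the Alexander--Hirschowitz theorem with a theorem of Forster \cite{Forster}, as we do in Proposition~\ref{prop:easy}. For each $n$ and $d$ this leaves about $n$ values of $r$, just above the generic Waring rank, and these are the values that decide Problem~\ref{pr:rank}. In this range the Waring decompositions of a tensor move in families, and one must show that the frame equations have maximal rank along these families. We solve both problems for all $n$ and $d\ge 3$. In contrast to the Waring problem, there are no exceptional cases.

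\section{The basics of double point interpolation}\label{sec:basics}

A \emph{simple point} is the condition that a form vanish at a given point of projective space. A \emph{double point} is the condition that its gradient vanish there. A generic simple point lowers the dimension of any nonzero space of forms by one. For double points we have the following.

\begin{thm}[{\cite{AH}; see \cite[Theorem 1.1 and Section 3]{BO}}]\label{thm:AH}
Let $p\ge2$ and $d\ge3$. The space of complex forms of degree $d$ in $p$ variables with $k$ generic double points has dimension $\max\{0,\binom{p+d-1}{d}-pk\}$, unless $(p,d,k)$ is $(3,4,5)$, $(4,4,9)$, $(5,4,14)$ or $(5,3,7)$. In these four cases it has dimension one.
\end{thm}

We use semicontinuity throughout. For a linear system that depends algebraically on a point of an irreducible variety, the generic rank is at least the rank of any specialization or limit. Moreover, finitely many generic conditions on that point can be met at once.

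\begin{notation}
We put
\[
 m=n-1,\quad s=\binom{n+1}{2}-1,\quad N_d=\binom{n+d-1}{d},\quad
 h_d=N_d-N_{d-1},\quad D_d=N_d+s.
\]
Thus \eqref{eq:main} says that $\dim T_{r,n,d}=\min\{nr,D_d\}-s$. The number $h_d$ is the dimension of the space of forms of degree $d$ in $m$ variables. For $m\ge 2$, let $u_d$ be the largest $u$ such that $u$ generic double points impose $mu$ independent conditions on that space, and let $\varepsilon_d=h_d-mu_d$.
\end{notation}

\begin{lemma}\label{lem:numbers}
Let $m\ge2$ and $d\ge3$.
\begin{enumerate}
\item We have $u_d=\lfloor h_d/m\rfloor$ and $\varepsilon_d\le m-1$, unless $(m,d)$ is $(3,4)$, $(5,3)$ or $(5,4)$. In these cases $u_d$ is $4$, $6$ or $13$ respectively, and $\varepsilon_d=m$.
\item We have $u_d\ge n$, unless $(m,d)$ is $(2,3)$, $(2,4)$ or $(3,3)$. In these cases $u_d=m$.
\item If $d\ge4$ and $(m,d)\ne(2,4),(3,4)$, then $u_d-\varepsilon_d\ge m$.
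\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Theorem~\ref{thm:AH}. For $m=2$ it gives $u_d=\lfloor (d+1)/2\rfloor$. For $m=3$ it gives $u_3=3$, $u_4=4$, and $u_d\ge7$ when $d\ge5$. For $m\ge4$ we have
\[
 \frac{h_3}{m}=\frac{n(n+1)}6\ge n,\qquad
 \frac{h_4}{m}=\frac{(m+1)(m+2)(m+3)}{24}\ge2m.
\]
Together with the listed values for $m=5$, this shows that $u_3\ge n$ and that $u_d\ge2m$ when $d\ge4$. Parts (2) and (3) follow.
\end{proof}

\section{From frame decompositions to interpolation}\label{sec:reformulate}

From now on $r>n$. We need two known facts about funtfs. Vectors in $\RR^n$ are in \emph{general position} if any $n$ of them are linearly independent.

\begin{thm}[{\cite{DS,Strawn}; see \cite[Theorem 2.1]{ORS}}]\label{thm:dimF}
The set of funtfs of $r$ vectors in $\RR^n$ has dimension $rm-s$.
\end{thm}

\begin{thm}[\cite{Forster}]\label{thm:Forster}
If $p_1,\dots,p_r\in\RR^n$ are in general position, then there is an invertible real matrix $A$ such that the vectors $Ap_j/\|Ap_j\|$ form a funtf.
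\end{thm}

\subsection{Graph connectivity and the Jacobian}
Let $q(x)=x^Tx$ on $\CC^n$, and let $\mathbb S=\{q=1\}$ be the set of complex unit vectors. A complex solution of \eqref{eq:funtf} will be called a \emph{complex frame}. Given unit vectors $v_j$, put $g_{ij}=v_i^Tv_j$. Their \emph{graph} has an edge $ij$ whenever $i\ne j$ and $g_{ij}\ne0$. A \emph{connected basis} is a basis of unit vectors whose graph is connected.

The graph of a funtf in general position is connected. Otherwise its vectors would lie in two proper orthogonal subspaces, each containing no more vectors than its dimension, and this would force $r\le n$.

The next lemma is a form of the smoothness criterion of \cite{DS,Strawn}. We prove it by rescaling the columns of a Jacobian to obtain an incidence matrix, a technique used for the frame equations by Bernstein, Farnsworth and Rodriguez \cite[Section 4]{BFR}.

\begin{lemma}\label{lem:submersion}
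The map $(v_1,\dots,v_n)\mapsto\sum v_jv_j^T$ from $\mathbb S^n$ to the $s$-dimensional affine space of symmetric matrices of trace $n$ is a submersion at every connected basis. The kernel of its differential consists of the tuples $w_j=\sum_i a_{ij}v_i$ for which $(a_{ij})$ is skew-symmetric and
\begin{equation}\label{eq:circ}
 \sum_i g_{ij}a_{ij}=0\qquad\text{for all }j.
\end{equation}
\end{lemma}

\begin{proof}
Write $w_j=\sum_i a_{ij}v_i$. The equation $\sum(v_jw_j^T+w_jv_j^T)=0$ says that $(a_{ij})$ is skew-symmetric, and \eqref{eq:circ} says that $w_j$ is tangent to $\mathbb S$. View \eqref{eq:circ} as a linear system in the $a_{ij}$ with $i<j$. Delete its zero columns and divide each remaining column by $g_{ij}$. The result is the signed incidence matrix of a connected graph, which has rank $m$. So the kernel has dimension $\binom n2-m$, and the differential has rank $nm-\binom n2+m=s$.
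\end{proof}

It follows that the set of complex frames is smooth of dimension $rm-s$ wherever $v_1,\dots,v_n$ is a connected basis. Its tangent space there projects onto $\bigoplus_{j>n}v_j^\perp$.

Our degeneration uses frames that are not real, so we need real points to be dense. This is stated in \cite[Section 2]{ORS}. We give a direct proof for the open set that we use, based on the parametrization of frames described there and in \cite{CS,Strawn}. For $n\ge3$, let $\cF^\circ$ be the set of complex frames for which $v_1,\dots,v_n$ is a connected basis and $g_{12}g_{13}g_{23}\ne0$.

\begin{lemma}\label{lem:dense}
The real points of $\cF^\circ$ are Zariski dense in $\cF^\circ$.
\end{lemma}

\begin{proof}
For $v\in\cF^\circ$, the matrix $S=\frac rn\Id_n-\sum_{j>n}v_jv_j^T=\sum_{j\le n}v_jv_j^T$ is invertible. The basis $v_1,\dots,v_n$ is orthonormal for the form $\beta(x)=x^TS^{-1}x$. In this basis the form $\gamma=q-\beta$ has zero diagonal and off-diagonal entries $g_{ij}$. Its leading $3\times3$ minor is $2g_{12}g_{13}g_{23}\neq 0$.

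Build a variety $Y$ in steps. First choose unit vectors $v_{n+1},\dots,v_r$ such that $S$ is invertible. Then, for $j=n,n-1,\dots,3$, let $E_j$ be the $\beta$-orthogonal complement of the $n-j$ lines already chosen. Require $\gamma$ to have rank at least three on $E_j$, and choose a line in $E_j$ on which $\gamma$ vanishes and $\beta$ does not. Each such step passes to an open subset of a family of irreducible projective quadrics of dimension $j-2$. So $Y$, if nonempty, is irreducible of dimension $(r-n)m+\binom m2=rm-s$.

Recording $v_{n+1},\dots,v_r$ and the lines through $v_n,\dots,v_3$ defines a map $\cF^\circ\to Y$. These data determine the plane spanned by $v_1,v_2$, and the lines through $v_1$ and $v_2$ are the only two lines in that plane on which $\gamma$ vanishes. Hence the nonempty fibers are the orbits of the finite group that changes the signs of $v_1,\dots,v_n$ and swaps $v_1$ with $v_2$. Since $\cF^\circ$ is smooth of dimension $rm-s$, its components are disjoint and each dominates $Y$. The group therefore permutes them transitively. A smooth irreducible real variety with a real point has dense real points, so it suffices to find one real point of $\cF^\circ$.

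Suppose that $r\ne2n$. By Theorem~\ref{thm:Forster} there is a funtf in general position. Its Gram matrix $G$ has eigenvalues $r/n$ and $0$, with multiplicities $n$ and $r-n$. Thus
\[
 \tr\bigl((G-\Id_r)^3\bigr)=(r-n)\bigl((r/n-1)^2-1\bigr)\ne0,
\]
so its graph contains a triangle. Extend the triangle to a connected set of $n$ vertices and reorder.

For $r=2n$, let $\zeta_1,\dots,\zeta_n\in\RR^m$ be the unit vectors of a regular simplex, so that
\begin{equation}\label{eq:simplex}
 \sum_i\zeta_i=0,\qquad \sum_i\zeta_i\zeta_i^T=\frac nm\Id_m,\qquad
 \zeta_i^T\zeta_j=-\frac1m\quad(i\ne j).
\end{equation}
Take the $n$ vectors $(\sqrt{1-\eta^2}\,\zeta_i,\eta)$ with $\eta^2=\frac1{2n}$, followed by the $n$ such vectors with $\eta^2=\frac3{2n}$. They form a funtf. The first $n$ are a basis with pairwise inner products $-\frac1{2m}$.
\end{proof}

We next describe the Jacobian of \eqref{eq:decomp} dually, in the manner of Terracini's lemma. Given a complex frame $v$ and $c\in\CC^r$, consider the linear equations
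\begin{equation}\label{eq:stress}
 \nabla F(v_j)=c_j\left(\nabla Q(v_j)-\frac{Q(v_j)}{q(v_j)}\nabla q(v_j)\right),
 \qquad j=1,\dots,r.
\end{equation}
The unknowns are forms $F$ and $Q$ on $\CC^n$ of degrees $d$ and $2$. Pairing \eqref{eq:stress} with $v_j$ gives $F(v_j)=0$. The system keeps its shape under a linear change of coordinates applied to both the $v_j$ and $q$. Rescaling $v_j$ only rescales $c_j$.

\begin{prop}\label{prop:jacobian}
Let $v$ be a point of $\cF^\circ$, or a real funtf whose first $n$ vectors are a connected basis. If \eqref{eq:stress} has rank at least $\rho$ for some $c\in\CC^r$, then $\dim T_{r,n,d}\ge\rho-s$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dense} and semicontinuity, we may assume that $v$ and $c$ are real and that no $c_j$ is zero. Put $\lambda_j=-1/c_j$ and consider the map
\[
 \Psi(\lambda,v)=\Bigl(\sum\lambda_jv_j^d,\ \sum v_jv_j^T\Bigr)
\]
on $\CC^r\times\mathbb S^r$. A pair $(F,Q)$ annihilates the image of its differential exactly when the function $\sum(\lambda_jF(v_j)+Q(v_j))$ is critical at $(\lambda,v)$. This means that $F(v_j)=0$ and $\lambda_j\nabla F(v_j)+\nabla Q(v_j)=\mu_j\nabla q(v_j)$ for some scalars $\mu_j$. Pairing with $v_j$ gives $\mu_j=Q(v_j)$, so these conditions are equivalent to \eqref{eq:stress}. Hence the differential of $\Psi$ has rank at least $\rho$.

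By Lemma~\ref{lem:submersion}, the second component of $\Psi$ is a submersion to an $s$-dimensional space. So the first component has rank at least $\rho-s$ along the fiber of the second. Since $(\lambda,v)$ is real, the set of real tensors \eqref{eq:decomp} has dimension at least $\rho-s$.
\end{proof}

\subsection{Colliding the frame vectors}
The points in \eqref{eq:stress} are tied to $q$ by the frame equations, so they cannot be specialized freely. We now pass to a limit in which $q$ disappears. Until the end of Section~\ref{sec:rank}, assume that $n\ge3$.

Let $P_d$ be the space of pairs $(F,Q)$ of polynomials on $\CC^m$ with $\deg F\le d$ and $\deg Q\le2$, where $Q$ is taken modulo constants. Then $\dim P_d=D_d$. We write $F_e$ and $Q_e$ for the homogeneous parts of degree $e$.

\begin{defn}
Let $y\in\CC^m$, $z\in\CC^m\setminus\{0\}$ and $c\in\CC$. The \emph{finite node} $(y,c)$ is the set of $n$ linear conditions
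\[
 F(y)=0,\qquad \nabla F(y)=c\,\nabla Q(y)
\]
on $P_d$. The \emph{infinite node} $(z,c)$ is the set of $n$ linear conditions
\[
 \nabla F_d(z)=0,\qquad F_{d-1}(z)=c\,Q_2(z).
\]
Let $\rho_d(k,u)$ be the rank of the system given by $k$ generic finite nodes and $u$ generic infinite nodes.
\end{defn}

\begin{prop}\label{prop:collide}
For $r>n\ge3$ and $d\ge 3$ we have $\dim T_{r,n,d}\ge\rho_d(r-n,n)-s$.
\end{prop}

\begin{proof}
Write points of $\CC^n$ as $(x,x_0)$ with $x\in\CC^m$. Choose $\alpha,\eta\in\CC$ with $\alpha^2=rm/n^2$ and $\eta^2=1-\alpha^2$. Since $m\ge 2$ does not divide $n^2$, we have $\eta\ne0$. Put $z_i=\alpha\zeta_i$. By \eqref{eq:simplex}, the vectors
\[
 v_i=(z_i,\eta)\quad(i\le n),\qquad v_j=(0,1)\quad(j>n)
\]
form a complex frame. The first $n$ are a basis with pairwise inner products $1-r/n\ne0$, so this frame lies in $\cF^\circ$.

Any $m+1$ generic vectors in $\CC^m$ can be carried to multiples of $z_1,\dots,z_n$ by a linear map. Rescaling the vector of an infinite node only rescales its constant. Hence the rank $\rho_d(r-n,n)$ is attained by infinite nodes $(z_i,c_i)$ for $i\le n$ and finite nodes $(y_j,c_j)$ for $j>n$, with suitable $y_j$ and $c$.

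For small $t$ and $j>n$, put $v_j(t)=(ty_j,1)/\sqrt{1+t^2y_j^Ty_j}$. By Lemma~\ref{lem:submersion} and the implicit function theorem, these vectors can be completed to a point of $\cF^\circ$ by vectors $v_i(t)=(z_i(t),\eta_i(t))$, $i\le n$, that tend to $(z_i,\eta)$ as $t\to0$.

For $t\ne0$, apply the linear map $(x,x_0)\mapsto(x,tx_0)$. It turns $q$ into $q_t=x^Tx+x_0^2/t^2$. Up to scaling, it turns the frame vectors into
\[
 p_i=(z_i(t),t\eta_i(t))\quad(i\le n),\qquad p_j=(y_j,1)\quad(j>n).
\]
We compute the limit of \eqref{eq:stress} in these coordinates. Let $e_0=(0,1)$.

For $j>n$ use the constant $c_j$. Since $\nabla q_t(p_j)/q_t(p_j)\to2e_0$, the equations tend to
\[
 \nabla F(p_j)=c_j\bigl(\nabla Q(p_j)-2Q(p_j)e_0\bigr).
\]
Take the first $m$ components, together with the pairing with $p_j$. After setting $x_0=1$, these are the conditions of the finite node $(y_j,c_j)$.

For $i\le n$ use the constant $-tc_i/(2\eta)$. Since $q_t(p_i)=1$ and $t\nabla q_t(p_i)\to2\eta e_0$, the equations tend to
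\[
 \nabla F(z_i,0)=c_i\,Q(z_i,0)\,e_0.
\]
For the dehomogenized polynomials, these are the conditions of the infinite node $(z_i,c_i)$.

So for small $t\ne0$, the system \eqref{eq:stress} at $v(t)$ has rank at least $\rho_d(r-n,n)$ for suitable constants. Now apply Proposition~\ref{prop:jacobian}.
\end{proof}

\section{The rank of the interpolation problem}\label{sec:rank}

This section shows that generic nodes have maximal rank, provided that the infinite nodes impose independent conditions on $F_d$.

\begin{thm}\label{thm:interp}
Let $n\ge3$ and $d\ge3$. For all $k\ge0$ and $0\le u\le u_d$ we have
\[
 \rho_d(k,u)=\min\{n(k+u),D_d\}.
\]
\end{thm}

The proof is by induction on $d$. It follows the Horace method of Terracini and Hirschowitz (see \cite[Section 4]{BO}), applied to the hyperplane at infinity. We start with two lemmas.

\begin{lemma}\label{lem:monotone}
We have $\rho_d(k+1,u)\ge\rho_d(k,u+1)$.
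\end{lemma}

\begin{proof}
After multiplication by powers of $t$, the finite node $(z/t,\,-\frac c2t^{3-d})$ is given by the functionals
\[
 F_d(z)+tF_{d-1}(z)+O(t^2),\qquad
 \nabla F_d(z)+t\nabla F_{d-1}(z)+\tfrac{tc}{2}\nabla Q_2(z)+O(t^2).
\]
The second tends to $\nabla F_d(z)$. Pair it with $z$, subtract the result from $d$ times the first, and divide by $t$. By Euler's formula this gives $F_{d-1}(z)-cQ_2(z)+O(t)$. So every infinite node is a limit of finite nodes.
\end{proof}

\begin{lemma}\label{lem:simple}
Let $R\subseteq P_{d-1}$ be a subspace that contains no nonzero pair with $F_{d-1}=0$ and $Q_2=0$. Then $u$ generic conditions $F_{d-1}(z)=cQ_2(z)$ cut out a subspace of $R$ of dimension $\max\{0,\dim R-u\}$.
\end{lemma}

\begin{proof}
Every nonzero element of $R$ violates a generic condition of this kind. So each condition lowers the dimension by one until it reaches zero.
\end{proof}

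\begin{remark}\label{rem:reduce}
Call $r$ \emph{critical} if it is $\lfloor D_d/n\rfloor$ or $\lceil D_d/n\rceil$. Then $\delta=nr-D_d$ satisfies $|\delta|\le m$. To prove Theorem~\ref{thm:interp} in degree $d$, it suffices to find, for each critical $r$, a system of $r$ nodes, at least $u_d$ of them infinite, whose solution space has dimension at most $\max\{0,-\delta\}$. Indeed, Lemma~\ref{lem:monotone} then gives the theorem whenever $k+u$ is critical. Deleting finite nodes preserves independence, and adding finite nodes preserves the absence of nonzero solutions.
\end{remark}

\subsection{Cubics}
With $u_3$ infinite nodes, the form $F_3$ is confined to a space of dimension $\varepsilon_3$. We obtain the missing conditions on $F_3$ by giving several finite nodes the same constant $c$. The finite nodes with a given constant will be called a \emph{group}.

\begin{lemma}\label{lem:pencil}
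Consider $k\le n$ finite nodes at affinely independent points, with nonzero constants. Suppose that they form at least two groups, and let $e$ be the sum of $\binom{g-1}{2}$ over the group sizes $g$. Then their solution space in $P_2$ has dimension $D_2-nk+e$, and it contains no nonzero pair with $F_2=0$ and $Q_2=0$.
\end{lemma}

\begin{proof}
Extend the points to an affine basis $y_1,\dots,y_n$. In barycentric coordinates, $F$ and $Q$ are quadratic forms with symmetric matrices $(F_{ij})$ and $(Q_{ij})$. We have $F(y_j)=F_{jj}$, and the derivative of $F$ at $y_j$ along $y_i-y_j$ is $2(F_{ij}-F_{jj})$. So the $j$th node says that
\[
 F_{ij}=c_j(Q_{ij}-Q_{jj})\qquad(i=1,\dots,n).
\]
These equations prescribe $nk-\binom k2$ distinct entries of $F$, subject to
\[
 c_j(Q_{ij}-Q_{jj})=c_i(Q_{ij}-Q_{ii})\qquad(i<j\le k).
\]
If $c_i\ne c_j$, this equation determines $Q_{ij}$ from the diagonal of $Q$. If $c_i=c_j$, it reads $Q_{ii}=Q_{jj}$. Within a group of size $g$, the latter equations form the incidence matrix of a complete graph, so $\binom g2-(g-1)=\binom{g-1}2$ of them are redundant. The total rank is therefore $nk-e$.

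If $F_2=0$ and $Q_2=0$, then $\nabla F$ and $\nabla Q$ are constant. Two different constants $c_j$ force both gradients to vanish, and then $F(y_1)=0$ gives $F=0$.
\end{proof}

The redundant equations correspond to cycles in the groups. They reappear as conditions on $F_3$.

\begin{lemma}\label{lem:cycles}
If $(F,Q)\in P_3$ satisfies three finite nodes at $y,y',y''$ in the same group, then $C=F_3$ satisfies
\begin{equation}\label{eq:triangle}
 C(y'-y)+C(y''-y')+C(y-y'')=0.
\end{equation}
Moreover, let $L$ be a space of cubic forms on $\CC^m$.
\begin{enumerate}
\item If $L\ne0$, then \eqref{eq:triangle} is a nontrivial condition on $L$ for three generic points.
\item Suppose that $\dim L\ge3$ and that $C\mapsto\nabla C(a)$ is injective on $L$ for generic $a$. Then the conditions \eqref{eq:triangle} for a group of four generic points have rank at least three on $L$.
\end{enumerate}
\end{lemma}

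\begin{proof}
The polynomial $G=F-cQ$ is critical at $y$ and $y'$. Hence the derivative of $G(y+t(y'-y))$ is $3C(y'-y)\,t(t-1)$, and so $G(y')-G(y)=-\frac12C(y'-y)$. Summing around the triangle gives \eqref{eq:triangle}.

Write $C(\cdot,\cdot,\cdot)$ for the symmetric trilinear form with $C(a,a,a)=C(a)$. For $y'=y+a$ and $y''=y+b$, the left side of \eqref{eq:triangle} is $3C(a,b,a-b)$. When $b=2a$ this equals $-6C(a)$, which proves (1).

For (2), fix a generic $a$. The functionals $C\mapsto C(a,a,p)$ span the dual of $L$, and the one with $p=a$ is nonzero. So we can choose $p,p'$ such that $C(a)$, $C(a,a,p)$ and $C(a,a,p')$ are independent functionals on $L$. Take the points $y,\ y+a,\ y+b,\ y+b'$, where $b=2a+tp$ and $b'=-a+tp'$. Then
\[
 \begin{pmatrix}C(a,b,a-b)\\ C(a,b',a-b')\\ C(b,b',b-b')\end{pmatrix}
 =\begin{pmatrix}-2&-3&0\\-2&0&3\\-6&-5&8\end{pmatrix}
 \begin{pmatrix}C(a)\\ t\,C(a,a,p)\\ t\,C(a,a,p')\end{pmatrix}+O(t^2).
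\]
Evaluate the left side on three elements of $L$ dual to the chosen functionals. The resulting determinant is $-24t^2+O(t^3)$, which is nonzero for small $t\ne0$.
\end{proof}

\begin{prop}\label{prop:cubics}
Theorem~\ref{thm:interp} holds for $d=3$.
\end{prop}

\begin{proof}
Let $r$ be critical. Take $u\ge u_3$ generic infinite nodes, and let $L$ be the space of cubic forms on $\CC^m$ with double points at their vectors. Suppose that $k=r-u\le n$. Take $k$ finite nodes that form $a$ groups of size four, $b$ groups of size three, and otherwise groups of size one, with at least two groups in all. Let them be generic subject to this, and put $e=3a+b$. Assume that $e\le\dim L$. If $a>0$, assume also that no nonzero cubic form on $\CC^m$ has $u+1$ generic double points. Then the injectivity hypothesis of Lemma~\ref{lem:cycles}(2) holds for $L$ and for each of its subspaces.

Apply Lemma~\ref{lem:cycles} to one group at a time. It shows that the leading forms $F_3$ of the solutions lie in a space of dimension at most $\dim L-e$. By Lemmas~\ref{lem:pencil} and~\ref{lem:simple}, the solutions with $F_3=0$ form a space of dimension $\max\{0,D_2-nk+e-u\}$. Since $D_3=D_2+h_3$, the whole solution space has dimension at most
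\begin{equation}\label{eq:cubicbound}
 (\dim L-e)+\max\{0,\,-\delta+e-(h_3-mu)\}.
\end{equation}
By Remark~\ref{rem:reduce}, it remains to make choices for which \eqref{eq:cubicbound} equals $\max\{0,-\delta\}$. Three cases are covered by the following table, in which $a=0$ and $\dim L$ comes from Theorem~\ref{thm:AH}.
\[
\begin{array}{ccr|cccc|c}
 m&r&\delta&u&k&b&\dim L&\eqref{eq:cubicbound}\\ \hline
 3&8&3&4&4&0&0&0\\
 5&12&-4&6&6&1&5&4\\
 5&13&2&7&6&1&1&0
\end{array}
\]

In every other case $m\ne5$. We take $u=u_3=\lfloor n(n+1)/6\rfloor$ and $e=\varepsilon_3$, written as $3a+b$ with $0\le b\le2$. Here $e=m/3$ if $3$ divides $m$, and $e=0$ otherwise. Then $\dim L=h_3-mu=e$, so \eqref{eq:cubicbound} has the required value. By Theorem~\ref{thm:AH}, no nonzero cubic has $u+1$ generic double points. We must still check the conditions on $k$.

Since $D_2=n(n+1)-1$, we have $nk=n(n+1)-1+\delta+e-u$. So $k\le n$ as soon as $\delta+e\le u$. For $m=2$ we have $\delta=e=0$. For $m=3$ the remaining critical value is $r=7$, where $\delta+e=0$. For $m=4$ we have $\delta+e\le4<u$. For $m\ge6$, the integer $\delta+e$ is at most $4m/3\le n(n+1)/6$.

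In the other direction, $D_3=n(n+1)(n+5)/6-1$ and $nr\ge D_3-m$ give
\[
 k\ge\frac{(n+1)(n+5)}6-1-\frac{n(n+1)}6=\frac{5m+4}6 .
\]
If $e=0$, we therefore have $k\ge3$ groups of size one. Otherwise $m=3e$, and the groups of sizes three and four use $4a+3b=(4e+5b)/3$ nodes. For $e=1$ they use three nodes, and $k\ge4$. For $e=2$ they use six nodes, and $k\ge6$. For $e\ge3$ we have $k\ge(15e+4)/6\ge(4e+10)/3>4$. In each case there are enough nodes, and there are at least two groups.
\end{proof}

\subsection{Higher degrees}
For $d\ge4$ we use the differential Horace method of Alexander and Hirschowitz \cite{AH,AH2}. The next lemma adapts it to nodes.

\begin{lemma}\label{lem:horace}
Let $d\ge4$ and $w\ge0$, and put $u=u_d$ and $\varepsilon=\varepsilon_d$. Let $W\subseteq P_{d-1}$ be the subspace cut out by $w$ finite nodes and the conditions
\[
 \nabla F_{d-1}(z_i')=0\quad(1\le i\le\varepsilon),\qquad
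 F_{d-1}(z_j)=c_jQ_2(z_j)\quad(1\le j\le u),
\]
where all the data are generic. Then $D_d-\rho_d(w+\varepsilon,u)\le\dim W$.
\end{lemma}

\begin{proof}
Let $L$ be the space of forms of degree $d$ with double points at $z_1,\dots,z_u$. It has dimension $\varepsilon$, so evaluation at $z_1',\dots,z_\varepsilon'$ is injective on $L$.

For $t\ne0$, impose on $P_d$ the $w$ given finite nodes, the infinite nodes $(z_j,c_j)$, and the finite nodes $(z_i'/t,0)$. The solution space contains a subspace $W_t$ of dimension $D_d-\rho_d(w+\varepsilon,u)$. Along a suitable sequence $t\to0$, these subspaces converge in the Grassmannian to a subspace $W_0$. We show that $W_0\subseteq W$.

An element of $W_0$ is the limit of a bounded sequence $(F^t,Q^t)\in W_t$. The node at $z_i'/t$ gives
\begin{equation}\label{eq:slow}
 F^t_d(z_i')+tF^t_{d-1}(z_i')=O(t^2),\qquad
 \nabla F^t_d(z_i')+t\nabla F^t_{d-1}(z_i')=O(t^2).
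\end{equation}
Pair the second equation with $z_i'$ and subtract $d-1$ times the first. This gives $F^t_d(z_i')=O(t^2)$ for all $i$. Since $F^t_d\in L$, it follows that $F^t_d=O(t^2)$. The second equation in \eqref{eq:slow} now gives $\nabla F^t_{d-1}(z_i')=O(t)$. So the limit lies in $P_{d-1}$ and satisfies $\nabla F_{d-1}(z_i')=0$. The other conditions defining $W$ do not depend on $t$, and they pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
By Proposition~\ref{prop:cubics}, we may assume that $d\ge4$ and that the theorem holds in degree $d-1$. Let $r$ be critical, and put $u=u_d$, $\varepsilon=\varepsilon_d$ and $w=r-u-\varepsilon$.

We first claim that $w\ge1$, and that no nonzero polynomial on $\CC^m$ of degree at most $d-2$ has $w-1$ generic double points and one generic simple point. From $nr\ge D_d-m$ and $mu+\varepsilon=h_d$ we get
\begin{equation}\label{eq:w}
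 nw\ge N_{d-1}+\frac{m(m+1)}2-u-m\varepsilon .
\end{equation}
Suppose that $d=4$. Since $\varepsilon\le m$, we have
$u+m\varepsilon=h_4/m+\varepsilon(m-1/m)<N_3/4+m^2$. Then \eqref{eq:w} gives
\[
 n(w-m)>\frac{(m-3)(m^2-3m-2)}{8}\ge0
\]
for every integer $m\ge2$. So $w\ge n$. A quadric with $n-1$ generic double points is a multiple of the square of the hyperplane through them, and the claim follows.

Suppose that $d\ge5$. Then $\varepsilon\le m-1$ and $u\le h_d/m=h_{d-1}(m+d-1)/(md)$. Also $h_{d-1}\ge h_4\ge m^2$. So \eqref{eq:w} gives
\[
 n(w-1)+1-N_{d-2}\ge h_{d-1}\frac{(m-1)(d-1)}{md}-\frac{m(m-1)}2\ge0 .
\]
By Theorem~\ref{thm:AH}, the $w-1$ double points leave a space of dimension at most one, even in the exceptional cases. The simple point then leaves zero. This proves the claim.

Now impose $w$ finite nodes on the pairs with $\deg F\le d-2$ and $\deg Q\le1$. Set $c_2=\dots=c_w=0$ and let $c_1\to\infty$. In the limit, the conditions say that $\nabla Q=0$, that $F(y_1)=0$, and that $F$ has double points at $y_2,\dots,y_w$. By the claim, only the zero pair satisfies them. Hence the same holds for $w$ generic finite nodes.

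Next we check that $n(w+\varepsilon)\le D_{d-1}$. This is equivalent to $\delta\le u-\varepsilon$, which follows from Lemma~\ref{lem:numbers}(3) except in two cases. For $(m,d)=(2,4)$ we have $D_4=20$, so $\delta\le1=u-\varepsilon$. For $(m,d)=(3,4)$ we have $D_4=44$, so $\delta=0<1=u-\varepsilon$.

Lemma~\ref{lem:numbers} also gives $\varepsilon\le m\le u_{d-1}$. By induction, $w$ generic finite nodes and $\varepsilon$ generic infinite nodes impose independent conditions on $P_{d-1}$. In particular, the $w$ finite nodes and the conditions $\nabla F_{d-1}(z_i')=0$ cut out a subspace $R\subseteq P_{d-1}$ of dimension $D_{d-1}-nw-m\varepsilon$. We showed above that $R$ contains no nonzero pair with $F_{d-1}=0$ and $Q_2=0$. Lemmas~\ref{lem:horace} and~\ref{lem:simple} now give
\[
 D_d-\rho_d(r-u,u)\le\max\{0,\,D_{d-1}-nw-m\varepsilon-u\}=\max\{0,-\delta\}.
\]
By Remark~\ref{rem:reduce}, the induction is complete.
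\end{proof}

\section{Dimension, generic rank and finite identifiability}\label{sec:dimension}

Proposition~\ref{prop:collide} uses $n$ infinite nodes, and Theorem~\ref{thm:interp} allows this whenever $u_d\ge n$. The next two propositions cover binary forms and the three pairs $(n,d)$ with $u_d<n$.

\begin{prop}\label{prop:easy}
Let $r>n\ge2$, and consider forms of degree $d$ in $n$ variables.
\begin{enumerate}
\item If $r-2$ generic double points and two generic simple points impose $n(r-2)+2$ independent conditions, then $\dim T_{r,n,d}\ge nr-s$.
\item If no nonzero form has $r-n$ generic double points and $n$ generic simple points, then $\dim T_{r,n,d}=N_d$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $r$ real points in general position that satisfy the hypothesis in every ordering. The hypothesis is invariant under linear maps and rescaling, so by Theorem~\ref{thm:Forster} we may assume that the points form a funtf $v$. Its graph is connected. Reorder so that $v_1,\dots,v_n$ is a connected basis and $g_{12}\ne0$. Let $B$ be the tangent space to the set of funtfs at $v$. The differential of \eqref{eq:decomp} sends $(\mu,w)\in\RR^r\times B$ to
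\[
 \sum_j\mu_jv_j^d+d\sum_j\lambda_jv_j^{d-1}w_j .
\]
As functionals on forms, $v_j^d$ is the simple point at $v_j$, and $v_j^{d-1}\RR^n$ gives the double point.

For (1), take $\lambda_1=\lambda_2=0$ and $\lambda_j=1$ otherwise. By hypothesis, a kernel vector has $\mu=0$ and $w_j=0$ for $j\ge3$. In the notation of Lemma~\ref{lem:submersion}, only $a_{12}=-a_{21}$ can then be nonzero, and \eqref{eq:circ} gives $g_{12}a_{12}=0$. So the differential is injective, and its rank is $r+rm-s=nr-s$.

For (2), take $\lambda_1=\dots=\lambda_n=0$ and $\lambda_j=1$ otherwise. Since $B$ projects onto $\bigoplus_{j>n}v_j^\perp$, the image contains every $v_j^d$, and it contains $v_j^{d-1}\RR^n$ for $j>n$. By hypothesis these span $\Sym^d(\RR^n)$.
\end{proof}

\begin{prop}\label{prop:star}
For $n\ge3$ we have $\dim T_{2n-1,n,3}\ge N_3-\binom{n-1}3$.
\end{prop}

\begin{proof}
Let $\eta^2=\frac1{2n}$ and $\alpha^2=1-\eta^2$. In terms of the standard basis of $\RR^n$, the vectors
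\[
 v_1=e_1,\qquad v_j=\eta e_1+\alpha e_j,\qquad
 v_j'=\eta e_1-\alpha e_j=2\eta v_1-v_j\qquad(2\le j\le n)
\]
form a real funtf, and $v_1,\dots,v_n$ is a connected basis. Let $x_1,\dots,x_n$ be the coordinates in this basis, and let $(Q_{ij})$ be the matrix of $Q$. In \eqref{eq:stress}, use distinct nonzero constants $c_j$ at the $v_j$, and use zero at the $v_j'$. The system says that $F$ has double points at the $v_j'$ and that
\begin{equation}\label{eq:star}
 \partial_iF(v_j)=2c_j(Q_{ij}-g_{ij}Q_{jj})\qquad(1\le i,j\le n).
\end{equation}

On the projective line through $v_1$ and $v_j$, the cubic $F$ vanishes at $v_1$ and $v_j$, and doubly at $v_j'$. So it vanishes on this line. Then \eqref{eq:star} gives $Q_{1j}=\eta Q_{jj}=\eta Q_{11}$. After subtracting a multiple of the solution $(0,q)$, we may assume that $Q_{jj}=Q_{1j}=0$ for all $j$.

Let $2\le i<j\le n$. The cubic $F$ also vanishes on the line through its double points $v_i'$ and $v_j'$. Its restriction to the span of $v_1,v_i,v_j$ is therefore $\tau x_ix_j(x_1+2\eta x_i+2\eta x_j)$ for some scalar $\tau$. Now \eqref{eq:star} gives $\eta\tau=c_jQ_{ij}=c_iQ_{ij}$, so $Q_{ij}=\tau=0$.

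Thus $Q=0$, and $F$ is a combination of the squarefree monomials in $x_2,\dots,x_n$. Counting $(0,q)$, the solution space has dimension at most $1+\binom{n-1}3$. There are $N_3+s+1$ unknowns, so Proposition~\ref{prop:jacobian} gives the result.
\end{proof}

We can now solve Problem~\ref{pr:dim}.

\begin{thm}\label{thm:main}
For all $r>n\ge2$ and $d\ge3$,
\[
 \dim T_{r,n,d}=\min\left\{nr-\binom{n+1}{2}+1,\ \binom{n+d-1}{d}\right\}.
\]
Equivalently, the projective fradeco variety has dimension \eqref{eq:ORS}.
\end{thm}

\begin{proof}
The tensors \eqref{eq:decomp} form a semialgebraic set, which has the same dimension as its Zariski closure. By Theorem~\ref{thm:dimF}, the pairs $(\lambda,v)$ form a set of dimension $nr-s$. This gives the upper bound.

Suppose that $n\ge3$ and $(n,d)\ne(3,3),(3,4),(4,3)$. Then $u_d\ge n$ by Lemma~\ref{lem:numbers}(2). Proposition~\ref{prop:collide} and Theorem~\ref{thm:interp} give
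\[
 \dim T_{r,n,d}\ge\rho_d(r-n,n)-s=\min\{nr-s,N_d\}.
\]

The remaining cases are listed below. Each entry shows the values of $r$ covered by the result above it.
\[
\begin{array}{c|c|c|c}
 (n,d)&\text{Proposition~\ref{prop:easy}(1)}&\text{Proposition~\ref{prop:star}}&\text{Proposition~\ref{prop:easy}(2)}\\ \hline
 (2,d)&2r-2\le d+1& &2r-2\ge d+1\\
 (3,3)&r=4&r=5&r\ge6\\
 (3,4)&r\le6& &r\ge7\\
 (4,3)&r\le6&r=7&r\ge8
\end{array}
\]
The hypotheses of Proposition~\ref{prop:easy} follow from Theorem~\ref{thm:AH}. For the last three rows, one uses that three generic double points are independent on ternary cubics, and that four are independent on ternary quartics and on quaternary cubics. Proposition~\ref{prop:star} gives $\dim T_{5,3,3}\ge10$ and $\dim T_{7,4,3}\ge19$, which are the required values.
\end{proof}

Problem~\ref{pr:rank} is answered by the first part of the following corollary.

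\begin{cor}\label{cor:rank}
Let $n\ge2$ and $d\ge3$, and put
\[
 r_*=\frac1n\left(\binom{n+d-1}{d}+\binom{n+1}{2}-1\right).
\]
\begin{enumerate}
\item A generic tensor in $\Sym^d(\CC^n)$ has fradeco rank $\lceil r_*\rceil$.
\item The set of real tensors \eqref{eq:decomp} has nonempty interior in $\Sym^d(\RR^n)$ if and only if $r\ge r_*$.
\item Let $r>n$. Outside a semialgebraic subset of smaller dimension, the real frame decompositions of length $r$ of a tensor \eqref{eq:decomp} form a set of dimension $\max\{0,n(r-r_*)\}$. In particular, there are finitely many exactly when $r\le r_*$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $N_d>\binom{n+1}2=\dim T_{n,n,d}$, we have $r_*>n$, and $T_{n,n,d}$ is a proper subvariety. For $r>n$, Theorem~\ref{thm:main} shows that $\dim T_{r,n,d}=N_d$ exactly when $r\ge r_*$. This proves (1). It also proves (2), because a semialgebraic set has interior points exactly when it has full dimension.

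For (3), let $\Theta(\lambda,v)$ be the tensor \eqref{eq:decomp}. The source of $\Theta$ has dimension $nr-s$ and its image has dimension $\min\{nr-s,N_d\}$. So outside a subset of the image of smaller dimension, the fibers have dimension at most $\max\{0,n(r-r_*)\}$. This settles the case $r\le r_*$.

Let $r>r_*$. The funtfs with connected graph contain a connected basis, which can be grown one vector at a time: if a proper span contains a connected set of frame vectors that spans it, then some frame vector outside it is not orthogonal to it, since otherwise the graph would be disconnected. By Lemma~\ref{lem:submersion}, these funtfs form a manifold of dimension $rm-s$. More generally, the set of all funtfs has a dense open subset that is a manifold of this dimension (\cite{DS,Strawn}; see the proof of \cite[Theorem 2.1]{ORS}). So the source of $\Theta$ has dimension $nr-s$ near each of its points. By semialgebraic triviality \cite[Theorem 9.3.2]{BCR}, outside a subset of smaller dimension the map $\Theta$ is locally a product over open subsets of $\Sym^d(\RR^n)$. Its nonempty fibers there have dimension $nr-s-N_d=n(r-r_*)$.
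\end{proof}

\begin{example}
For cubics in ten variables, $N_3=220$ and $s=54$. The generic Waring rank is $22$, and the generic fradeco rank is $28$. For $23\le r\le27$, every complex Waring decomposition of length $r$ moves in a family of dimension at least $10r-220$. Nevertheless, a generic tensor \eqref{eq:decomp} has only finitely many real frame decompositions of that length. Corollary~\ref{cor:rank} does not say whether this decomposition is unique up to order and signs.
\end{example}

\end{document}
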